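\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\go}{\omega}
\newcommand{\tf}{\textsc{f}}
\newcommand{\xt}{\xi_{\rm typ}}
\newcommand{\xa}{\xi_{\rm av}}
\newcommand{\nj}{\mathsf n}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

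\title[Exact correlation lengths for pinning models]{Exact correlation lengths for random pinning models close to the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the localized phase of the pinning model with bounded IID charges and inter-arrival law $K(n)=L(n)/n^\alpha$, with $L$ slowly varying. Let $\tf$ be the free energy and $\mu$ the decay rate of the mean inverse partition function. For $\alpha>1$ and any disorder strength, we prove that near the critical line the typical and the disorder-averaged correlation lengths are exactly $1/\tf$ and $1/\mu$. These identities can fail for $\alpha=1$, but they hold up to multiplicative constants for every $\alpha\ge1$. We also show that $\mu\ge c\,\tf/|\log\tf|$ near criticality. The two lengths therefore have the same critical exponent, whether or not disorder is relevant.
\end{abstract}

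\maketitle

\section{Introduction and motivations}

This paper deals with two questions about the localized phase of random pinning models.

\begin{itemize}
\item {\sl The value of the correlation lengths.} The contacts between a directed polymer and a defect line are modeled by a renewal sequence $\tau$ whose jump law $K(\cdot)$ decays like a power, and each contact collects a quenched random charge. When the free energy $\tf$ is positive, the correlation between the events $0\in\tau$ and $k\in\tau$ is exponentially small in $k$ \cite{GTalea}. Its almost sure decay rate defines the typical correlation length $\xt$, and the decay rate of its disorder average defines $\xa$. One expects \cite{Tjsp,GTirr} that near the critical line these lengths behave like $1/\tf$ and $1/\mu$, where $\mu$ is the decay rate of the mean inverse partition function.

Toninelli \cite{Tjsp} proved $\xt=1/\tf$ and $\xa=1/\mu$ when $\tau$ is the zero set of the simple random walk. For general $K(\cdot)$ and no disorder, Giacomin \cite{G} proved that the correlation length equals $1/\tf$ near the critical point, and that this can be false away from it. For general $K(\cdot)$ with disorder, the best bounds we know of are those of Toninelli \cite{T}:
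\begin{equation}\label{eq:old}
\xt\le C_\epsilon\,\tf^{-1-\epsilon},\qquad \xa\le C_\epsilon\,\mu^{-1-\epsilon}\qquad\text{for every }\epsilon>0 .
\end{equation}
The loss is only logarithmic if $K(\cdot)$ is asymptotic to a pure power. Lower bounds, and even the divergence of the two lengths at criticality, are left open in \cite{T}. Exponential decay has since been extended to unbounded charges \cite{GZ} and to correlated Gaussian charges \cite{GLZ}, without identification of the rates.

\item {\sl Typical versus average critical behavior.} One always has $\mu\le\tf$. Whether $\mu$ and $\tf$ vanish with the same critical exponent was asked in \cite{Tjsp,Tnotes}. The available general lower bounds near criticality are $\mu\ge c\,\tf^2$ \cite{GTalea,GZ} and $\mu\ge c\,\tf^2/|\partial_h\tf|$ \cite{Tjsp}, where $h$ is the pinning parameter. The second bound still allows the exponents to differ by one. Giacomin and Toninelli \cite{GTirr} showed that they coincide when disorder is irrelevant. The relevant case is listed as an open problem in \cite{GZ}.
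\end{itemize}

Our main result answers the first question. If the tail exponent of $K(\cdot)$ is $\alpha>1$, then $\xt=1/\tf$ and $\xa=1/\mu$ in a whole neighborhood of the critical line, for any disorder strength. In the borderline case $\alpha=1$ we show by an example that equality can fail arbitrarily close to criticality. For every $\alpha\ge1$, however, \eqref{eq:old} holds with $\epsilon=0$, and $\xt\ge1/\tf$, $\xa\ge1/\mu$.

For the second question, we prove that $\tf/\mu$ is at most of order $|\log\tf|$. Hence, up to a logarithm, there is only one diverging correlation length.

\section{Notations and main results}\label{sec:main}

We work under the assumptions of \cite{T}. The inter-arrival law on $\N=\{1,2,\ldots\}$ satisfies
\begin{equation}\label{eq:K}
K(n)=\frac{L(n)}{n^\alpha}>0,\qquad \sum_{n\in\N}K(n)=1,
\end{equation}
with $\alpha\ge1$ and $L$ slowly varying. The charges $\{\go_n\}_{n\in\Z}$ are IID with law $\bbP$, and $|\go_n|\le\go_{\max}$. For $\beta\ge0$ and $h\in\R$ put $w_n:=e^{\beta\go_n-h}$.

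A {\sl path from $x$ to $y$} is a set of integers $\tau=\{x=t_0<\dots<t_N=y\}$. Its {\sl jumps} are the pairs $(t_{i-1},t_i)$, and $\nj(\tau):=N$ is their number. The weight of a path and the partition function are
\[
W(\tau):=\prod_{i=1}^N K(t_i-t_{i-1})\,w_{t_i},\qquad Z_{x,y}:=\sum_{\tau:x\to y}W(\tau),
\]
with $Z_{x,x}=1$. The polymer measure is $\bP_{x,y,\go}(\tau):=W(\tau)/Z_{x,y}$. Put $a_n:=\bbE[1/Z_{0,n}]$. By superadditivity the limits
\begin{equation}\label{eq:F}
\tf:=\lim_{n\to\infty}\frac{\log Z_{0,n}}n=\lim_{n\to\infty}\frac{\log Z_{-n,0}}n,\qquad
\mu:=-\lim_{n\to\infty}\frac{\log a_n}n
\end{equation}
exist, the first two almost surely. They are non-random functions of $(\beta,h)$, and $0\le\mu\le\tf$. The free energy $\tf$ is non-increasing and $1$-Lipschitz in $h$. The localized region is
\[
\cL:=\{(\beta,h):\tf>0\}=\{(\beta,h):h<h_c(\beta)\}.
\]
In $\cL$, almost surely, the expectation of every bounded local observable under $\bP_{x,y,\go}$ converges as $x\to-\infty$, $y\to\infty$ (see \cite{GTalea} and \cite[Section 2]{T}). The limit measure is denoted by $\bP_{\infty,\go}$. The two-point function is
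\[
\cC_\go(k):=\bP_{\infty,\go}(k\in\tau\,|\,0\in\tau)-\bP_{\infty,\go}(k\in\tau).
\]
As in \cite{G}, a correlation length is the inverse of the best rate in an exponential upper bound:
\begin{equation}\label{eq:xi}
\frac1\xt:=-\limsup_{k\to\infty}\frac{\log|\cC_\go(k)|}k,\qquad
\frac1\xa:=-\limsup_{k\to\infty}\frac{\log\bbE|\cC_\go(k)|}k .
\end{equation}

Throughout, $\cB$ is an arbitrary bounded set of parameters $(\beta,h)$. {\sl Constants are positive and depend only on $K(\cdot)$, $\go_{\max}$ and $\cB$}, unless a further dependence is shown. In particular they do not degenerate at the critical line. The values of $c$ and $C$ may change from line to line.

\begin{theorem}\label{th:main}
Let $\alpha>1$. There are constants $\Delta$ and $C$ such that, if $(\beta,h)\in\cB$ and $h_c(\beta)-\Delta\le h<h_c(\beta)$, then
\begin{equation}\label{eq:exact}
\xt=\frac1{\tf(\beta,h)}\quad\bbP\text{-a.s.},\qquad\qquad \xa=\frac1{\mu(\beta,h)} .
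\end{equation}
Moreover, $\bbE|\cC_\go(k)|\le Ck^{\alpha+3}e^{-\mu k}$ for every $k\in\N$.
\end{theorem}

The next result covers every $\alpha\ge1$ and the whole localized phase.

\begin{theorem}\label{th:general}
There are constants $\theta\in(0,1]$ and $C$ such that, for every $(\beta,h)\in\cB\cap\cL$,
\[
\frac1\tf\le\xt\le\frac1{\theta\,\tf}\quad\bbP\text{-a.s.},\qquad\qquad
\frac1\mu\le\xa\le\frac1{\theta\mu},
\]
and $\bbE|\cC_\go(k)|\le Ck^{\alpha+3}e^{-\theta\mu k}$ for every $k\in\N$. If $K(\cdot)$ is log-convex, i.e., $K(n+1)^2\le K(n)K(n+2)$ for all $n$, one can take $\theta=1$, so that \eqref{eq:exact} holds everywhere in $\cL$.
\end{theorem}

\begin{rem}\rm
The bound on $\bbE|\cC_\go(k)|$ is at most $C\mu^{-\alpha-3}e^{-\theta\mu k/2}$. Thus the prefactor is polynomial in $1/\mu$, as in \cite[Theorem 2.1]{T}. The log-convex case includes the pure power laws $K(n)=c\,n^{-\alpha}$.
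\end{rem}

\begin{rem}\rm\label{rem:sharp}
Neither restriction in Theorem \ref{th:main} can be dropped, even for $\beta=0$. Examples where \eqref{eq:exact} fails away from $h_c$ are given in \cite{G}. In Appendix \ref{app:K} we construct a law with $\alpha=1$ for which $\xt=\xa>1/\tf$ along a sequence $h\uparrow h_c(0)$.
\end{rem}

We now compare $\mu$ with $\tf$.

\begin{theorem}\label{th:mu}
Let $\alpha\ge1$. There is a constant $c$ such that, for every $(\beta,h)\in\cB\cap\cL$,
\[
\mu\ge\frac{c\,\tf}{\log(2+1/\tf)} .
\]
\end{theorem}

Together with Theorem \ref{th:general}, this shows that $\log\xt$, $\log\xa$, $|\log\mu|$ and $|\log\tf|$ are all asymptotically equivalent as $h\uparrow h_c(\beta)$.

Finally, the upper bounds extend to all local observables.

\begin{theorem}\label{th:AB}
Let $\Gamma_\go(k)$ be the supremum of $|\bE_{\infty,\go}(A_1A_2)-\bE_{\infty,\go}(A_1)\bE_{\infty,\go}(A_2)|$ over local observables $A_1,A_2$ bounded by one and supported in $(-\infty,0]$ and $[k,\infty)$, respectively. In $\cB\cap\cL$ one has
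\[
\bbE\,\Gamma_\go(k)\le Ck^Ce^{-\theta\mu k},\qquad
\limsup_{k\to\infty}\frac{\log\Gamma_\go(k)}k\le-\theta\,\tf\quad\bbP\text{-a.s.},
\]
with $\theta$ as in Theorem \ref{th:general}. Under the assumptions of Theorem \ref{th:main}, the same holds with $\theta=1$.
\end{theorem}

\section{Sketch of the idea: disjoint paths and a delocalized second polymer}

The argument of \cite{T} bounds $|\cC_\go(k)|$ by the probability that two copies of the polymer fail to couple. Each attempt to couple may fail, and this causes a loss in the rate. We work instead with an exact signed formula.

The two-point function is controlled by $2\times2$ determinants of partition functions. By the path-switching argument of Karlin and McGregor \cite{KM}, such a determinant is a signed sum over pairs of disjoint paths. (Non-intersecting replicas are also the starting point of \cite{GTalea}.) If $K(\cdot)$ is log-convex, the signs cancel so well that the sum is bounded by the terms in which the second path makes a single jump. For general $K(\cdot)$ the cancellation is effective only on large scales, and the second path can still collect charges near the first one. But there, disjointness has a cost. We show that this cost is at least a constant $\kappa$ per contact. So the second polymer behaves at best like a polymer with parameter $h+\kappa$, which is delocalized when $h$ is close to $h_c$. This comparison holds for each fixed $\go$. It is proved in Sections \ref{sec:exp} and \ref{sec:det}.

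For $\xa$ we must also show that the rare environments which favor the second polymer do not change the exponential rate. This is done in Section \ref{sec:av}, which also contains the short proof of Theorem \ref{th:mu}. The upper bounds on correlations are collected in Section \ref{sec:upper}. The lower bounds, in Section \ref{sec:lower}, come from the fact that faster decay would force $K(\cdot)$ to have an exponential tail.

Several ingredients are borrowed. Splitting $K(\cdot)$ into a well-behaved part and a non-negative remainder is an idea of \cite{T}, where the first part comes from a Bessel process. The stopping times in the proof of Theorem \ref{th:mu} are a variant of the blocks of \cite[Proposition 6.2]{T}. Log-convexity is a known source of monotonicity for renewals and pinning models \cite{BL,Lac}. Section \ref{sec:av} uses the rare-stretch strategy \cite{GTsmooth} and fractional moments \cite{Tfrac}. Lemma \ref{lem:rigid} is an inhomogeneous version of the analytic continuation argument of \cite[Proposition 2.1]{G}.

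Some questions remain. We do not know whether $\tf/\mu$ stays bounded as $h\uparrow h_c(\beta)$, or whether $\tf\,\xt\to1$ when $\alpha=1$. Also, we do not prove that the superior limits in \eqref{eq:xi} are limits.

\section{The two-path expansion}\label{sec:exp}

This section and the next are deterministic: $\go$ is any sequence with $|\go_n|\le\go_{\max}$. We use the standard estimates \eqref{eq:potter}--\eqref{eq:mono} and \eqref{eq:Zlow}--\eqref{eq:finite} from the appendices.

For $x<y$ define
\[
J_{x,y}:=\log\frac{Z_{x-1,y+1}\,Z_{x,y}}{Z_{x-1,y}\,Z_{x,y+1}} .
\]
If $a<0<k<b$, telescoping in both variables gives
\[
\frac{\bP_{a,b,\go}(k\in\tau\,|\,0\in\tau)}{\bP_{a,b,\go}(k\in\tau)}
=\frac{Z_{a,b}Z_{0,k}}{Z_{a,k}Z_{0,b}}
=\exp\Big(\sum_{a<x\le0}\ \sum_{k\le y<b}J_{x,y}\Big).
\]
Since $|p-p'|\le|\log(p/p')|$ for $p,p'\in(0,1]$, we get
\begin{equation}\label{eq:CJ}
|\cC_\go(k)|\le\sum_{x\le0,\ y\ge k}|J_{x,y}|,
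\end{equation}
and the same bound holds in finite volume. The central estimate of the paper is the following.

\begin{proposition}\label{prop:det}
\begin{enumerate}
\item There are constants $\theta\in(0,1]$ and $C$ such that $|J_{x,y}|\le CZ_{x,y}^{-\theta}$ for all $x<y$. If $K(\cdot)$ is log-convex, one can take $\theta=1$.
\item If $\alpha>1$, there are constants $\kappa\in(0,1]$ and $C$ such that, for all $x<y$,
\[
|J_{x,y}|\le C\,\frac{1+\tilde Z_{x,y}}{Z_{x,y}},\qquad\text{where}\quad
\tilde Z_{x,y}:=\sum_{\sigma:x\to y}W(\sigma)e^{-\kappa\nj(\sigma)} .
\]
\end{enumerate}
\end{proposition}

Note that $\tilde Z$ is the partition function with $h$ replaced by $h+\kappa$.

By translation we may take $x=0$, $y=n\ge1$. Put
\[
Z:=Z_{0,n},\qquad D:=Z_{-1,n+1}Z_{0,n}-Z_{-1,n}Z_{0,n+1}.
\]
By \eqref{eq:ZZ}, the four partition functions in $D$ lie between $cZ$ and $CZ$. Therefore
\begin{equation}\label{eq:JD}
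|J_{0,n}|\le C|D|/Z^2 .
\end{equation}

\subsection{Runs and bridges}
The determinant $D$ is the sum of $\pm W(\tau)W(\sigma)$ over pairs of paths such that $\tau$ starts at $0$, $\sigma$ starts at $-1$, and one of them ends at $n$ and the other at $n+1$. The sign is $+$ when $\tau$ ends at $n$. On intersecting pairs, exchanging the two paths after their first common point is an involution which preserves the weight and reverses the sign. So only disjoint pairs contribute.

For a disjoint pair write
\[
\tau\cup\sigma=\{-1=t_{-1}<0=t_0<\dots<t_N=n<t_{N+1}=n+1\},\qquad g_i:=t_i-t_{i-1},
\]
and let $U:=\{t_0,\dots,t_{N+1}\}$. Let
\[
S=\{0=i_0<i_1<\dots<i_m=N+1\}
\]
be the set of indices $i$ such that $t_{i-1}$ and $t_i$ belong to different paths. This is a bijection between disjoint pairs and couples $(U,S)$, where $U$ is a path from $0$ to $n+1$ through $n$ and $\{0,N+1\}\subset S\subset\{0,\dots,N+1\}$.

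For $1\le r\le m=m(S)$, the $r$-th {\sl run} is $\{t_i:i_{r-1}\le i<i_r\}$. It belongs to $\tau$ if $r$ is odd and to $\sigma$ if $r$ is even. The other path passes over it in one jump, from $t_{i_{r-1}-1}$ to $t_{i_r}$, which we call the $r$-th {\sl bridge}. Let $s_r$ be the length of this bridge, and put $d_r:=g_{i_r}$. Then $d_0=d_m=1$ and $s_r\ge d_{r-1}+d_r$. Comparing jumps, we find
\begin{equation}\label{eq:rho}
W(\tau)W(\sigma)=W(U)\rho(S),\qquad \rho(S):=\prod_{r=1}^m\frac{K(s_r)}{K(d_r)} .
\end{equation}
Hence
\begin{equation}\label{eq:DH}
D=\sum_UW(U)H(U),\qquad H(U):=\sum_S(-1)^{m(S)-1}\rho(S).
\end{equation}
Observe that $H(U)$ does not depend on the disorder, and that $\sum_UW(U)\le CZ$.

\subsection{Cancellations and the cost of disjointness}

\begin{lemma}\label{lem:cancel}
There is a non-increasing function $\varepsilon:\N\to(0,1]$, depending only on $K(\cdot)$ and vanishing at infinity, such that for every $U$
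\[
|H(U)|\le\sum_S\rho(S)\,\cE(S),\qquad \cE(S):=\prod_{r=1}^m\varepsilon(d_r).
\]
If $K(\cdot)$ is log-convex, then $|H(U)|\le K(n+2)/K(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:minorant} we can write $K=K_0+K_1$, where $K_0>0$ is log-convex, $K_1\ge0$ and $K_1(s)/K(s)\to0$. If $K$ is log-convex we take $K_1=0$. For $1\le i\le N+1$ and $e\in\{0,1\}$, define a function of the integer $a<t_i$ and a rank-one operator by
\[
f_i^e(a):=\frac{K_e(t_i-a)}{K(g_i)},\qquad R_i^e\psi:=\psi(t_{i-1})\,f_i^e .
\]
Functions are restricted to smaller half-lines when needed. Expanding the product shows that
\[
H(U)=\big[(I-R_1^0-R_1^1)\cdots(I-R_N^0-R_N^1)(f_{N+1}^0+f_{N+1}^1)\big](-1).
\]

Let $\cK_i$ be the cone of functions $\psi\ge0$ on $\{a<t_i\}$ such that $\psi(a)/K_0(t_i-a)$ is non-increasing in $a$. It contains $f_i^0$. If $\psi\in\cK_i$ and $a<t_{i-1}$, then
\[
\frac{(I-R_i^0)\psi(a)}{K_0(t_i-a)}=\frac{\psi(a)}{K_0(t_i-a)}-\frac{\psi(t_{i-1})}{K(g_i)} .
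\]
This is non-increasing in $a$, and it is non-negative because $K(g_i)\ge K_0(g_i)$. By log-convexity, $K_0(t_i-a)/K_0(t_{i-1}-a)$ is also non-increasing in $a$. Therefore
\begin{equation}\label{eq:cone}
\psi\in\cK_i\quad\Longrightarrow\quad(I-R_i^0)\psi\in\cK_{i-1}\ \text{ and }\ (I-R_i^0)\psi\le\psi .
\end{equation}

Now $H(U)=(\psi_1+\chi_1)(-1)$, where $\psi_{N+1}:=f^0_{N+1}$, $\chi_{N+1}:=f^1_{N+1}$ and
\[
\psi_i:=(I-R_i^0)\psi_{i+1}-R_i^0\chi_{i+1},\qquad
\chi_i:=\chi_{i+1}-R_i^1\psi_{i+1}-R_i^1\chi_{i+1}.
\]
Expand this recursion without splitting the factors $I-R_i^0$. At each index $i$ one picks either the first term of the formula or a term with a factor $-R_i^e$. In the latter case we put $i$ in $S$ and give it the label $e$. The index $N+1$ gets the label of the chosen $f^e_{N+1}$. The terms of the expansion are thus indexed by $S$ and by labels $e_1,\dots,e_m$ of $i_1,\dots,i_m$. No two consecutive labels are both $0$, since $-R_i^0$ acts only on $\chi_{i+1}$.

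Up to its sign, each term is a product over $r$. The $r$-th factor is $K_1(s_r)/K(d_r)$ if $e_r=1$. If $e_r=0$, it is
\[
\big[(I-R^0_{i_{r-1}+1})\cdots(I-R^0_{i_r-1})f^0_{i_r}\big](t_{i_{r-1}-1}),
\]
which lies in $[0,K_0(s_r)/K(d_r)]$ by \eqref{eq:cone}. So $|H(U)|\le\sum_S\rho(S)p(S)$, where $p(S)$ is the probability that independent Bernoulli variables $e_r$ with means $K_1(s_r)/K(s_r)$ contain no two consecutive zeros. If $K_1=0$, only the term $m=1$ survives, which proves the last claim.

In general, set
\[
\varepsilon(d)^2:=\min\Big\{1,\ \frac1d+2\sup_{s\ge d}\frac{K_1(s)}{K(s)}\Big\}.
\]
For $1\le r<m$, the event $\{e_r+e_{r+1}\ge1\}$ has probability at most $\varepsilon(d_r)^2$. The events with $r$ odd are independent, and so are those with $r$ even. The geometric mean of the two resulting bounds gives $p(S)\le\cE(S)$, because $\varepsilon(d_m)=1$.
\end{proof}

For $\ell\in\N$, let $\cN_\ell(\tau,\sigma)$ be the number of jumps $(a,b)$ of $\tau$ such that $\sigma$ has a point in $(a,b)\cap(a,a+\ell]$. Even bridges are jumps of $\tau$, so for a disjoint pair
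\begin{equation}\label{eq:N}
\cN_\ell(\tau,\sigma)\ge\#\{1\le r\le m:\ r\text{ even},\ d_{r-1}\le\ell\}.
\end{equation}

\begin{lemma}\label{lem:cost}
For every $\ell$ there is a constant $q_\ell\in(1,2]$ such that, for all $\sigma\subset\Z$ and $x<y$,
\[
\sum_{\tau:x\to y,\ \tau\cap\sigma=\emptyset}W(\tau)\,q_\ell^{\,\cN_\ell(\tau,\sigma)}\le Z_{x,y}.
\]
\end{lemma}

\begin{proof}
Take a jump $(a,b)$ counted by $\cN_\ell$, and let $z$ be the first point of $\sigma$ after $a$. Adding $z$ to $\tau$ multiplies its weight by $w_zK(z-a)K(b-z)/K(b-a)$. By \eqref{eq:mono}, this is at least a constant $q_\ell-1\in(0,1]$. Doing this in all subsets of the counted jumps produces paths of total weight at least $W(\tau)q_\ell^{\cN_\ell}$. Different $\tau$ produce different paths, since $\tau$ is recovered by erasing the points of $\sigma$.
\end{proof}

\section{Estimates on the determinant}\label{sec:det}

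\subsection{Proof of Proposition \ref{prop:det}(1)}
The log-convex case follows from \eqref{eq:JD}, \eqref{eq:DH} and Lemma \ref{lem:cancel}. In general $|D|\le\sum_{m\ge1}\nu_m$, where
\[
\nu_m:=\sum_UW(U)\sum_{S:\,m(S)=m}\rho(S)\cE(S).
\]
We bound $\nu_m$ in two ways. Fix $\ell$ with $\varepsilon(\ell)\le1/2$. By \eqref{eq:N}, $\cE(S)\le q_\ell^{\cN_\ell-\lfloor m/2\rfloor}$. Then \eqref{eq:rho} and Lemma \ref{lem:cost} give
\begin{equation}\label{eq:nu1}
\nu_m\le Cq_\ell^{-m/2}Z^2 .
\end{equation}

For the second bound, consider the following matrix, indexed by the couples $-1\le x<y\le n+1$:
\[
T(x,y;x',y'):=\ind_{\{y\le x'\}}Z_{y,x'}\,K(y'-x)\,w_{y'} .
\]
It is the weight of a run from $y$ to $x'$ together with its bridge. Bounding $\cE$ by one, we get $\nu_m\le T^m(-1,0;n,n+1)$. Put
\[
u(y):=Z_{y,n+1},\qquad V(x,y):=\sum_{z=y}^{n+1}K(z-x)w_zu(z),\qquad \phi(x,y):=u(y)\sqrt{V(x,y)}.
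\]
For $y<y'\le n+1$, decomposing at the last point before $y'$ gives $\sum_{y\le x'<y'}Z_{y,x'}V(x',y')=u(y)$. For $x<x'<y'$, \eqref{eq:mono} gives $V(x,y')\le CV(x',y')$, and so $\sqrt{V(x',y')}\le CV(x',y')/\sqrt{V(x,y')}$. Hence
\begin{align*}
T\phi(x,y)&=\sum_{y'=y+1}^{n+1}K(y'-x)w_{y'}u(y')\sum_{y\le x'<y'}Z_{y,x'}\sqrt{V(x',y')}\\
&\le Cu(y)\sum_{y'=y+1}^{n+1}\frac{V(x,y')-V(x,y'+1)}{\sqrt{V(x,y')}}\le2C\phi(x,y).
\end{align*}
The last step uses $(v-v')/\sqrt v\le2(\sqrt v-\sqrt{v'})$. Since $\phi(-1,0)\le CZ^{3/2}$ and $\phi(n,n+1)\ge c$, it follows that
\begin{equation}\label{eq:nu2}
\nu_m\le C^mZ^{3/2}.
\end{equation}
Raise \eqref{eq:nu1} to the power $1-2\theta$ and \eqref{eq:nu2} to the power $2\theta$, and multiply. For a small constant $\theta$, this gives $\nu_m\le Ce^{-cm}Z^{2-\theta}$. We conclude by \eqref{eq:JD}. \qed

\subsection{Proof of Proposition \ref{prop:det}(2)}
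We fix $U$ until the last step. For $0\le i\le j\le N+1$ let $s_{ij}:=g_i+\dots+g_j$, so that $s_r=s_{i_{r-1}i_r}$. Comparison with $\int_{g_i}^\infty s^{-1-\delta}ds$ and with $\int_0^{s_{ik}}s^{\delta-1}ds$ shows that, for $0<\delta\le1$,
\begin{equation}\label{eq:sums}
\sum_{j>i}\frac{g_j}{s_{ij}}\Big(\frac{g_i}{s_{ij}}\Big)^\delta\le\frac1\delta,\qquad
\sum_{j:\,i<j<k}\frac{g_j}{s_{jk}}\Big(\frac{s_{jk}}{s_{ik}}\Big)^\delta\le\frac1\delta .
\end{equation}
Since $d_0=d_m$, we can define
\[
Q(S):=\prod_{r=1}^m\frac{d_r}{s_r}=\prod_{r=1}^m\frac{d_{r-1}}{s_r}\le1 .
\]

\smallskip
{\sl Step 1: most bridges are short.} Let $b:=\min\{1,(\alpha-1)/3\}$. By \eqref{eq:potter}, $\rho(S)\le C^mQ(S)^{1+2b}$. Summing over $i_m,\dots,i_1$ in turn with the first bound in \eqref{eq:sums}, we find a constant $C_1\ge1$ such that
\[
\sum_{S:\,m(S)=m}\rho(S)Q(S)^{-b}\le C^m\sum_{S:\,m(S)=m}\ \prod_{r=1}^m\frac{d_r}{s_r}\Big(\frac{d_{r-1}}{s_r}\Big)^b\le C_1^m .
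\]
Call $S$ {\sl tight} if $m\ge2$ and $\cE(S)Q(S)^b\ge(2C_1)^{-m}$. Then
\begin{equation}\label{eq:nontight}
\sum_{S\text{ not tight}}\rho(S)\cE(S)\le C_1+\sum_{m\ge2}2^{-m}\le C .
\end{equation}
A tight $S$ satisfies $\cE(S)\ge e^{-Am}$ and $Q(S)\ge e^{-Am}$ for a constant $A$. If $s_r>\ell$, then either $d_r\ge\sqrt\ell$ or $d_r/s_r\le1/\sqrt\ell$. For large $\ell$, each such $r$ contributes a small factor to $\cE(S)$ or to $Q(S)$. So every tight $S$ satisfies
\begin{equation}\label{eq:eta}
\#\{r:s_r>\ell\}\le\eta(\ell)\,m,\qquad
\eta(\ell):=\frac A{|\log\varepsilon(\lceil\sqrt\ell\,\rceil)|}+\frac{2A}{\log\ell},
\end{equation}
and $\eta(\ell)\to0$ as $\ell\to\infty$.

\smallskip
{\sl Step 2: the cost of deleting points of $S$.} We claim that for $0<\delta\le1/2$ there is a constant $\lambda=\lambda(\delta)\in(0,1)$ such that, for every $S'$,
\begin{equation}\label{eq:delete}
\sum_{S\supset S'}\rho(S)\,Q(S)^{2\delta}\lambda^{m(S)-m(S')}\le e^{2\delta m(S')}\rho(S').
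\end{equation}
Define strictly upper triangular matrices by
\[
M_{ij}:=\frac{K(s_{ij})}{K(g_j)},\qquad \hat M_{ij}:=M_{ij}\Big(\frac{g_ig_j}{s_{ij}^2}\Big)^\delta\le M_{ij}\qquad(i<j).
\]
Then $\rho(S)=\prod_rM_{i_{r-1}i_r}$ and $\rho(S)Q(S)^{2\delta}=\prod_r\hat M_{i_{r-1}i_r}$. For $i<j<k$,
\[
\frac{\hat M_{ij}M_{jk}}{M_{ik}}=\frac{K(s_{ij})K(s_{jk})}{K(g_j)K(s_{ik})}\Big(\frac{g_ig_j}{s_{ij}^2}\Big)^\delta .
\]
Since $\alpha>1$, \eqref{eq:potter} gives $K(s)/K(g)\le Cg/s$ for $g\le s$. If $s_{jk}\ge s_{ik}/2$, then $K(s_{jk})\le CK(s_{ik})$, and the ratio is at most $C(g_j/s_{ij})(g_i/s_{ij})^\delta$. Otherwise $s_{ij}\ge s_{ik}/2$, and the ratio is at most $C(g_j/s_{jk})(s_{jk}/s_{ik})^\delta$. By \eqref{eq:sums}, $\hat MM\le(C_2/\delta)M$ entrywise, for a constant $C_2\ge1$. With $\lambda:=\delta^2/C_2$ this yields
\[
\sum_{p\ge0}\lambda^p\hat M^{p+1}\le\sum_{p\ge0}\lambda^p\hat M^pM\le\frac M{1-\delta}\le e^{2\delta}M .
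\]
Taking the product over consecutive points of $S'$ proves \eqref{eq:delete}.

\smallskip
{\sl Step 3: handing runs over to $\tau$.} We fix constants in the following order.
\begin{itemize}
\item Take $\ell_1\ge2$ with $\eta(\ell_1)\le1/12$, and put $q:=q_{\ell_1}$, $\zeta:=\frac18\log q$.
\item Put $\delta:=\zeta/(8A+4)$ and $\lambda:=\lambda(\delta)$.
\item Take $\ell_2\ge\ell_1$ with $\eta(\ell_2)\le1/4$ and $4\eta(\ell_2)|\log\lambda|\le\zeta/2$, and put $\kappa:=\zeta/\ell_2$.
\end{itemize}

Let $S$ be tight. For every even $r\ge2$ with $s_r>\ell_2$, delete $i_{r-1}$ and $i_r$ from $S$, except that $i_m=N+1$ is always kept. Call the result $S'$ and put $m':=m(S')$. The operation merges each of these even runs with the adjacent odd runs. The even runs of $S'$ are exactly the other even runs of $S$, and their bridges are unchanged.

By \eqref{eq:eta}, $m-m'\le2\eta(\ell_2)m$. So $m\le2m'$, and
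\[
Q(S)^{-2\delta}\lambda^{m'-m}\le\exp\big(4A\delta m'+4\eta(\ell_2)|\log\lambda|\,m'\big).
\]
Combining this with \eqref{eq:delete}, we obtain for every $S'$
\begin{equation}\label{eq:fibre}
\sum_{S\text{ tight}:\ S\mapsto S'}\rho(S)\le e^{\zeta m'}\rho(S').
\end{equation}

Suppose that $S'$ comes from a tight $S$, and let $(\tau',\sigma')$ be the disjoint pair coded by $(U,S')$. Every run of $\sigma'$ has at most $\ell_2$ points, so $\nj(\sigma')\le\ell_2m'/2+1\le\ell_2m'$. By \eqref{eq:eta}, at least $\lfloor m/2\rfloor-m/12\ge m/4$ even bridges of $S$ have length at most $\ell_1$. They all survive in $S'$, so $\cN_{\ell_1}(\tau',\sigma')\ge m'/4$. Therefore
\begin{equation}\label{eq:trade}
e^{\zeta m'}=q^{m'/4}e^{-\zeta m'}\le q^{\,\cN_{\ell_1}(\tau',\sigma')}e^{-\kappa\nj(\sigma')} .
\end{equation}

\smallskip
{\sl Step 4: summing over $U$.} By Lemma \ref{lem:cancel}, \eqref{eq:nontight}, \eqref{eq:fibre}, \eqref{eq:trade} and \eqref{eq:rho},
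\[
|D|\le CZ+\sum_{(\tau',\sigma')\text{ disjoint}}W(\tau')\,q^{\,\cN_{\ell_1}(\tau',\sigma')}\,W(\sigma')e^{-\kappa\nj(\sigma')}.
\]
Sum first over $\tau'$, using Lemma \ref{lem:cost}. This gives
\[
|D|\le CZ+Z_{0,n}\tilde Z_{-1,n+1}+Z_{0,n+1}\tilde Z_{-1,n}\le CZ(1+\tilde Z_{0,n}),
\]
and \eqref{eq:JD} concludes the proof. \qed

\section{Estimates on disorder averages}\label{sec:av}

\subsection{Proof of Theorem \ref{th:mu}}
Let $n\ge3$ and $\pi_n:=\bbP(Z_{0,n}<n)$. We first show that
\begin{equation}\label{eq:pin}
\pi_n\le\frac{C\log n}{n\,\tf}.
\end{equation}
By \eqref{eq:Zlow} and \eqref{eq:ZZ}, the event $\{Z_{0,n}<n\}$ implies $\max_{j\le n}Z_{0,j}<R$, where $R:=C_3n^{\alpha+2}$ for a constant $C_3\ge1$. Put
\[
T_0:=0,\qquad T_{i+1}:=\min\{j>T_i:Z_{T_i,j}\ge R\},\qquad G:=\max\{i:T_i\le n\}.
\]
The $T_i$ are stopping times for the sequence $\go$. They are almost surely finite because $\tf>0$, and their increments are IID. Hence $\bbP(G\ge i)\le\bbP(T_1\le n)^i\le(1-\pi_n)^i$, so that $\pi_n\,\bbE[G+1]\le1$.

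By \eqref{eq:ZZ}, $Z_{T_i,T_{i+1}}\le CZ_{T_i,T_{i+1}-1}\le CR$. Also $Z_{T_G,n}\le R$. Cutting at $T_1,\dots,T_G$ with \eqref{eq:ZZ}, we get $\log Z_{0,n}\le C(G+1)\log n$. Then \eqref{eq:finite} gives $n\tf\le C\,\bbE[G+1]\log n$, and \eqref{eq:pin} follows.

Now let $s:=1/\log n<1$. By \eqref{eq:Zlow}, $Z_{0,n}^{-s}\le C$ for every $\go$. So
\[
\bbE\big[Z_{0,n}^{-s}\big]\le e^{-1}+\frac{C\log n}{n\,\tf}.
\]
Recall that $\tf$ is bounded on $\cB$. The right-hand side is therefore at most $1/2$ if $n=\lceil A\,\tf^{-1}\log(2+1/\tf)\rceil$ with a large constant $A$. For this $n$ and every $j\in\N$, \eqref{eq:Zlow}, \eqref{eq:ZZ} and independence give
\[
a_{jn}\le C(jn)^{\alpha+1}\,\bbE\big[Z_{0,jn}^{-s}\big]\le C(jn)^{\alpha+1}2^{-j}.
\]
Letting $j\to\infty$ yields $\mu\ge(\log2)/n$. \qed

\subsection{The contribution of the second polymer}

\begin{proposition}\label{prop:ratio}
Let $\alpha>1$. There are constants $\Delta\in(0,\kappa]$ and $C$ such that, if $(\beta,h)\in\cB$ and $0<h_c(\beta)-h\le\Delta$, then $\bbE[\tilde Z_{0,n}/Z_{0,n}]\le Ca_n$ for all $n\in\N$.
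\end{proposition}

We need two lemmas. The first is a form of the rare-stretch estimate.

\begin{lemma}\label{lem:rare}
Let $0<\gamma<1/\alpha$, and suppose that $(\beta,h_c(\beta))$ is within distance one of $\cB$. At $h=h_c(\beta)$ one has $\bbE[Z_{0,n}^\gamma]\le C_\gamma(n+1)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Fix $\alpha'\in(\alpha,1/\gamma)$, $n\ge1$ and $t\ge1$, and suppose that $p:=\bbP(Z_{0,n}\ge t)>0$. Let $j_1<j_2<\cdots$ be the positive integers $j$ with $Z_{(j-1)n,jn}\ge t$, and put $j_0:=0$. The differences $G_i:=j_i-j_{i-1}$ are IID with mean $1/p$. Visiting only the selected blocks, and using \eqref{eq:potter} for the jumps between them, we get
\[
Z_{0,j_rn}\ge\prod_{i=1}^r\big(c_\gamma\,t\,(nG_i)^{-\alpha'}\big).
\]
Since $\tf=0$, $r^{-1}\log Z_{0,j_rn}\to0$ almost surely. The law of large numbers and Jensen's inequality give $\log(c_\gamma t)\le\alpha'\log(n/p)$. Thus $p\le C_\gamma\,n\,t^{-1/\alpha'}$. Integrating against $\gamma t^{\gamma-1}dt$ proves the lemma.
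\end{proof}

The second lemma decouples numerator and denominator. Consider a family $\mathbf I$ of integer intervals $I_j=[x_j,y_j]$, $1\le j\le p$, with
\[
0=x_1\le y_1<x_2\le y_2<\dots<x_p\le y_p=n .
\]
Put $l_j:=y_j-x_j+1$, $b_j:=x_{j+1}-y_j$ and
\[
Z_{\mathbf I}:=\prod_{j=1}^pZ_{x_j,y_j}\prod_{j=1}^{p-1}K(b_j).
\]

\begin{lemma}\label{lem:decouple}
For every $n\ge1$, $\gamma\in[0,1]$ and $\mathbf I$ as above,
\[
\bbE\Big[\frac{Z_{\mathbf I}}{Z_{0,n}}\Big]\le a_n\,\bbE\big[Z_{\mathbf I}^\gamma\big]\prod_{j=1}^p\big(C\,l_j^C\,e^{\mu l_j}\big).
\]
\end{lemma}

\begin{proof}
Let $\Lambda:=\bigcup_jI_j$. Let $Z^\circ$ be the sum of $W(\tau)/w_n$ over the paths $\tau:0\to n$ with $\tau\cap\Lambda=\{0,n\}$. It is independent of the charges in $\Lambda$, and $Z_{0,n}\ge cZ^\circ$.

Take such a $\tau$, and a path $\sigma\subset\Lambda$ that contains all the $x_j$ and $y_j$. The map $(\tau,\sigma)\mapsto\tau\cup\sigma$ is injective. Compare the jump of $\tau\cup\sigma$ that starts at a point $z$ with the jump from $z$ in $\sigma$ if $z\in\sigma$, and in $\tau$ otherwise. The former is never longer. The two coincide unless the former starts at some $y_j$ or ends at some $x_j$. The only jump left out of this comparison is the first jump of $\tau$, for which we use $K\le1$. By \eqref{eq:mono},
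\[
W(\tau\cup\sigma)\ge C^{-p}\,W(\sigma)W(\tau)/w_n .
\]
Summing gives $Z_{0,n}\ge C^{-p}Z^\circ\max(1,Z_{\mathbf I})\ge C^{-p}Z^\circ Z_{\mathbf I}^{1-\gamma}$. By independence,
\begin{equation}\label{eq:dec1}
\bbE[Z_{\mathbf I}/Z_{0,n}]\le C^p\,\bbE[Z_{\mathbf I}^\gamma]\,\bbE[1/Z^\circ].
\end{equation}

To bound the last factor, consider the map which erases from a path its points in $I_j\setminus\{0,n\}$. Let $z\le z'$ be the first and last erased points, and let $a<z$ and $a'>z'$ be their neighbors in the path. One of $z-a$ and $a'-z'$ is at least $(a'-a)/(l_j+1)$. So \eqref{eq:mono} gives $K(z-a)K(a'-z')\le Cl_j^{\alpha+1}K(a'-a)$. The total weight of the preimages of a path is therefore at most its own weight times
\[
1+Cl_j^{\alpha+1}\sum_{x_j\le z\le z'\le y_j}Z_{z,z'}\le Cl_j^CZ_{x_j,y_j},
\]
where we used \eqref{eq:Zlow} and \eqref{eq:ZZ}. Applying this for $j=1,\dots,p$ in turn, we get $Z_{0,n}\le Z^\circ\prod_j(Cl_j^CZ_{x_j,y_j})$. The factors on the right are independent, so
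\[
a_n\ge\bbE[1/Z^\circ]\prod_{j=1}^p\frac{a_{l_j-1}}{Cl_j^C}.
\]
By \eqref{eq:finite}, $a_{l_j-1}\ge e^{-\mu l_j}$. Inserting this into \eqref{eq:dec1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
Let $\sigma:0\to n$ have $m$ jumps, of lengths $g_1,\dots,g_m$. Call it {\sl sparse} if $\sum_i\log g_i>Am$. With $b:=(\alpha-1)/2$, the total weight of sparse paths is at most
\[
\sum_{m\ge1}\Big(Ce^{-bA}\sum_{g\ge1}K(g)g^b\Big)^m .
\]
We fix the constant $A$ so that this is at most one. Sparse paths then contribute at most $a_n$ to $\bbE[\tilde Z_{0,n}/Z_{0,n}]$.

Suppose that $\sigma$ is not sparse, and let $P(\ell):=\#\{i:g_i>\ell\}$. Then
\[
\sum_{\ell\ge1}\frac{P(\ell)}{\ell+1}\le\sum_i\log g_i\le Am .
\]
The series $\sum_{\ell\ge2}1/((\ell+1)\log\ell)$ diverges. So for every $\eta>0$ there is $\ell_*=\ell_*(\eta,A)$ such that $P(\ell)\log\ell\le\eta m$ for some $\ell\in[2,\ell_*]$. Take the smallest such $\ell$ and cut $\sigma$ at its jumps longer than $\ell$. The intervals spanned by the pieces form a family $\mathbf I$ with $p\le m+1$ and
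\begin{equation}\label{eq:family}
(p-1)\log\ell\le\eta m,\qquad \sum_jl_j\le2\ell m,\qquad \sum_j\log b_j\le Am .
\end{equation}
The paths with given $(m,\ell,\mathbf I)$ have total weight at most $C^pZ_{\mathbf I}$.

Put $\delta:=\kappa/(9A+12)$ and $\gamma:=(1-\delta)/\alpha$, so that $K(g)^\gamma\le Cg^{-1+2\delta}$. We have $\mu\le\tf\le\Delta$. Also, $Z_{x_j,y_j}$ is at most $e^{\Delta l_j}$ times its value at $h_c(\beta)$. Lemmas \ref{lem:rare} and \ref{lem:decouple} thus give
\[
\bbE\Big[\frac{C^pZ_{\mathbf I}}{Z_{0,n}}\Big]\le a_n\prod_{j=1}^p\big(Cl_j^Ce^{2\Delta l_j}\big)\prod_{j=1}^{p-1}b_j^{-1+2\delta}.
\]
If $2\Delta\le\delta/\ell_*$, the last two conditions in \eqref{eq:family} bound the right-hand side by
\[
a_n\,e^{(3A+4)\delta m}\prod_{j=1}^p\big(Cl_j^Ce^{-\delta l_j/\ell}\big)\prod_{j=1}^{p-1}b_j^{-1-\delta}.
\]
For fixed $(m,\ell,p)$, sum this over all $l_j,b_j\ge1$. Since $\ell\ge2$, the result is at most $a_ne^{\kappa m/3}\ell^{C_4p}$, where the constant $C_4$ does not depend on $\eta$, $\ell_*$ or $\Delta$. By the first condition in \eqref{eq:family}, $\ell^{C_4p}\le\ell_*^{C_4}e^{C_4\eta m}$.

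We now choose $\eta:=\kappa/(3C_4)$, which fixes $\ell_*$, and then $\Delta:=\delta/(2\ell_*)$. Restoring the factor $e^{-\kappa m}$ and summing over $\ell$, $p$ and $m$, we obtain
\[
\bbE\Big[\frac{\tilde Z_{0,n}}{Z_{0,n}}\Big]\le a_n\Big(1+\ell_*^{C_4+1}\sum_{m\ge1}(m+1)e^{-\kappa m/3}\Big).\qedhere
\]
\end{proof}

\section{Upper bounds on the correlation functions}\label{sec:upper}

We treat Theorems \ref{th:main} and \ref{th:general} together. In the setting of Theorem \ref{th:general}, let $\Phi_{x,y}:=Z_{x,y}^{-\theta}$. In that of Theorem \ref{th:main}, take $\Delta$ from Proposition \ref{prop:ratio}, let $\Phi_{x,y}:=(1+\tilde Z_{x,y})/Z_{x,y}$, and set $\theta=1$ in what follows. In both cases, \eqref{eq:CJ} and Proposition \ref{prop:det} give
\[
|\cC_\go(k)|\le C\,\Sigma_k,\qquad \Sigma_k:=\sum_{x\le0,\ y\ge k}\Phi_{x,y}.
\]

\subsection{The average case}
We have $\bbE\,\Phi_{0,n}\le Ca_n^\theta$, by Jensen's inequality in the first setting and by Proposition \ref{prop:ratio} in the second. If $\theta\mu k\ge1$, then \eqref{eq:finite} gives
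\begin{equation}\label{eq:Sav}
\bbE\,\Sigma_k\le Ce^{-\theta\mu k}\sum_{j\ge0}(j+1)(k+j)^{\alpha+1}e^{-j/k}\le Ck^{\alpha+3}e^{-\theta\mu k}.
\end{equation}
If $\theta\mu k<1$, we use $|\cC_\go(k)|\le1$. This proves the stated bounds on $\bbE|\cC_\go(k)|$, and $\xa\le1/(\theta\mu)$.

\subsection{The almost-sure case}
By \eqref{eq:F} and \eqref{eq:ZZ}, almost surely $(y-x)^{-1}\log Z_{x,y}\to\tf$ as $y-x\to\infty$ with $x\le0\le y$. In the setting of Theorem \ref{th:main}, the corresponding limit for $\tilde Z$ is $\tf(\beta,h+\kappa)=0$, because $\Delta\le\kappa$. Hence
\begin{equation}\label{eq:Sas}
\limsup_{k\to\infty}k^{-1}\log\Sigma_k\le-\theta\,\tf\qquad\bbP\text{-a.s.},
\end{equation}
and $\xt\le1/(\theta\,\tf)$.

\subsection{Proof of Theorem \ref{th:AB}}
By \eqref{eq:Sav}, \eqref{eq:Sas} and the trivial bound $\Gamma_\go\le2$, it suffices to show that $\Gamma_\go(k)\le Ck^C\Sigma_k$. We work under $\bP=\bP_{a,b,\go}$, with bounds uniform in $a<0$ and $b>k$.

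Let $X$ be the first point of $\tau$ in $[0,\infty)$, and $Y$ the last point in $(-\infty,k]$. By \eqref{eq:mono}, for $0\le x,y\le k$,
\[
\bP(X=x\,|\,x\in\tau)\le C\frac{Z_{a,0}}{Z_{a,x}}\le\frac C{Z_{0,x}},\qquad
\bP(Y=y\,|\,y\in\tau)\le C\frac{Z_{k,b}}{Z_{y,b}}\le\frac C{Z_{y,k}} .
\]
Given a contact, the configurations on its two sides are independent. Decomposing $A_1$ according to $X$ and $A_2$ according to $Y$, we bound the absolute value of their covariance by
\[
C\sum_{0\le x<y\le k}\frac{|\bP(x,y\in\tau)-\bP(x\in\tau)\bP(y\in\tau)|}{Z_{0,x}Z_{y,k}}
+\sum_{0\le y\le x\le k}\frac C{Z_{0,x}Z_{y,k}}+3\,\bP(X\ge Y).
\]
By \eqref{eq:CJ}, the numerator in the first sum is at most $C\sum_{x'\le x,\,y'\ge y}\Phi_{x',y'}$. From \eqref{eq:Zlow} and \eqref{eq:ZZ} we get
\[
Z_{x'\wedge0,\,y'\vee k}\le Ck^CZ_{0,x}Z_{x',y'}Z_{y,k},\qquad
\tilde Z_{x',y'}\le Ck^C\tilde Z_{x'\wedge0,\,y'\vee k},
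\]
and $Z_{0,x}Z_{y,k}\ge ck^{-C}$. Hence $\Phi_{x',y'}/(Z_{0,x}Z_{y,k})\le Ck^C\Phi_{x'\wedge0,\,y'\vee k}$, and the first sum is at most $Ck^C\Sigma_k$.

In the second sum $Z_{0,x}Z_{y,k}\ge ck^{-C}Z_{0,k}$, so this sum is at most $Ck^C\Phi_{0,k}$.

Finally, $X\ge Y$ means that $\tau$ has at most one point in $[0,k]$. The probability that this happens, with $x<0$ and $y>k$ the nearest contacts outside $[0,k]$, is at most $\min\{1,Ck/Z_{x,y}\}\le Ck\,\Phi_{x,y}$. Summing over $x$ and $y$ concludes the proof. \qed

\section{Lower bounds on the correlation functions}\label{sec:lower}

Let $\alpha\ge1$ and $(\beta,h)\in\cL$. We prove that $\xt\ge1/\tf$ almost surely and that $\xa\ge1/\mu$. This completes the proofs of Theorems \ref{th:main} and \ref{th:general}.

\subsection{A deterministic obstruction}
Call $\go\in[-\go_{\max},\go_{\max}]^\Z$ {\sl regular} if $n^{-1}\log Z_{-n,0}\to\tf$. This property has probability one and involves only $\go^-:=\{\go_n\}_{n\le0}$. For regular $\go$ and fixed $y$, Proposition \ref{prop:det}(1) and \eqref{eq:ZZ} give $\sum_{x<y}|J_{x,y}|<\infty$. So $\log(Z_{x,y+1}/Z_{x,y})$ converges as $x\to-\infty$, and
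\[
v(y):=\lim_{x\to-\infty}Z_{x,y}/Z_{x,0}
\]
exists for every $y\in\Z$. By \eqref{eq:ZZ},
\begin{equation}\label{eq:v}
v(y)\le1/Z_{y,0}\quad(y\le0),\qquad Z_{0,y}\le v(y)\le C(1+y)^{\alpha+1}Z_{0,y}\quad(y\ge0),
\end{equation}
and the same bounds hold before the limit. Decomposing on the last jump and using dominated convergence, we get
\begin{equation}\label{eq:harm}
v(y)=w_y\sum_{z<y}v(z)K(y-z),\qquad y\in\Z .
\end{equation}
Set $p_k:=Z_{0,k}/v(k)\in(0,1]$ for $k\ge0$, and $Y_k:=|p_k-p_{k-1}|$ for $k\ge1$. By \eqref{eq:harm}, for fixed regular $\go^-$, $Y_k$ is a continuous function of $\go_1,\dots,\go_k$.

\begin{lemma}\label{lem:rigid}
For every regular $\go$ and every $\epsilon>0$, $\sup_ke^{\epsilon k}Z_{0,k}Y_k=\infty$.
\end{lemma}

\begin{proof}
Suppose that the supremum is finite. By \eqref{eq:Zlow} and \eqref{eq:ZZ},
\[
Z_{0,k}\sum_{j>k}Y_j\le\sum_{j>k}\frac{Z_{0,j}Y_j}{Z_{k,j}}=O(e^{-\epsilon k}).
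\]
So $p_k$ has a limit $p_\infty$, and $Z_{0,k}|p_k-p_\infty|=O(e^{-\epsilon k})$. Put $r(y):=Z_{0,y}-p_\infty v(y)$, with $Z_{0,y}:=0$ for $y<0$. By \eqref{eq:v}, $r$ decays exponentially at both $+\infty$ and $-\infty$. By \eqref{eq:harm},
\[
\sum_{z<y}r(z)K(y-z)=\frac{r(y)-\ind_{\{y=0\}}}{w_y}=:r_1(y),\qquad y\in\Z .
\]
In particular $r\not\equiv0$, and $r_1$ also decays exponentially.

Write $\hat f(z):=\sum_yf(y)z^y$ for complex $z$. The Laurent series $\hat r$ and $\hat r_1$ are holomorphic in an annulus around the unit circle, and $\hat r\hat K=\hat r_1$ on the part of the annulus where $|z|<1$. Thus $\hat K$ extends meromorphically across the circle. The extension has no pole on the circle, because $|\hat K|\le1$ in the unit disc. So the power series $\hat K$ has radius of convergence larger than one, which contradicts \eqref{eq:K}.
\end{proof}

To relate $Y_k$ to the two-point function, put $X_k:=\sum_{y\ge k}1/Z_{k,y}\ge1$. This variable depends only on $\{\go_n\}_{n>k}$. Its mean $\sum_na_n$ is finite, since $\mu>0$ by Theorem \ref{th:mu}. For $a<k<b$, by \eqref{eq:mono} and \eqref{eq:ZZ},
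\[
Z_{a,b}=Z_{a,k}Z_{k,b}+\sum_{a\le x<k<y\le b}Z_{a,x}K(y-x)w_yZ_{y,b}\le CX_k\,Z_{a,k}Z_{k,b}.
\]
Hence $\bP_{\infty,\go}(k\in\tau)\ge c/X_k$. Almost surely $p_k=\bP_{\infty,\go}(0\in\tau\,|\,k\in\tau)$, so Bayes' formula gives $|p_k-\bP_{\infty,\go}(0\in\tau)|\le CX_k|\cC_\go(k)|$. Since $X_{k-1}\le CX_k$, we conclude that
\begin{equation}\label{eq:YC}
Y_k\le CX_k\big(|\cC_\go(k)|+|\cC_\go(k-1)|\big),\qquad k\ge2 .
\end{equation}

\subsection{The almost-sure case}
Almost surely, $\go$ is regular, $k^{-1}\log Z_{0,k}\to\tf$, and $X_k\le k^2$ for large $k$ (by the Borel--Cantelli lemma). For such an $\go$, the inequality $1/\xt>\tf$ and \eqref{eq:YC} would make $Z_{0,k}Y_k$ exponentially small. Lemma \ref{lem:rigid} excludes this.

\subsection{The average case}
Suppose that $\bbE|\cC_\go(k)|=O(e^{-(\mu+3\epsilon)k})$ for some $\epsilon>0$. We will find an environment that violates Lemma \ref{lem:rigid}.

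The variables $Y_k$ and $X_k$ are independent, and $\bbE[1/X_k]$ is positive and does not depend on $k$. Dividing \eqref{eq:YC} by $X_k$ and averaging gives $\bbE Y_k=O(e^{-(\mu+3\epsilon)k})$. We can therefore fix a regular $\go^-$ such that
\[
A:=\sum_{k\ge1}e^{(\mu+2\epsilon)k}\,\bbE^+Y_k<\infty,
\]
where $\bbE^+$ is the average over $\go^+:=\{\go_n\}_{n\ge1}$.

The sequence $a_Ne^{(\mu+\epsilon)N}$ tends to infinity, so it attains a record for infinitely many $N$. For these $N$ we have $a_{N-k}\le a_Ne^{(\mu+\epsilon)k}$ for all $k\le N$. Using $Z_{0,N}\ge Z_{0,k}Z_{k,N}$ and independence, we get
\[
\bbE^+\Big[\frac1{a_NZ_{0,N}}\sum_{k=1}^Ne^{\epsilon k}Z_{0,k}Y_k\Big]
\le\sum_{k=1}^Ne^{\epsilon k}\,\frac{a_{N-k}}{a_N}\,\bbE^+Y_k\le A .
\]
Now $1/(a_NZ_{0,N})$ is a probability density. Hence the set
\[
\Big\{\go^+\in[-\go_{\max},\go_{\max}]^\N:\ \sum_{k=1}^Ne^{\epsilon k}Z_{0,k}Y_k\le A\Big\}
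\]
is non-empty for infinitely many $N$. These sets are compact and decrease with $N$, so they have a common point. Together with $\go^-$, this point is a regular environment which contradicts Lemma \ref{lem:rigid}. Thus $\xa\ge1/\mu$. \qed

\appendix

\section{Some technical facts on the inter-arrival law}\label{app:K}

Potter's bounds \cite[Theorem 1.5.6]{BGT} and the positivity of $K(\cdot)$ give, for every $\delta>0$ and all integers $1\le a\le b$,
\begin{equation}\label{eq:potter}
C_\delta^{-1}(a/b)^{\alpha+\delta}\le K(b)/K(a)\le C_\delta\,(a/b)^{\alpha-\delta}.
\end{equation}
In particular,
\begin{equation}\label{eq:mono}
c\,(a/b)^{\alpha+1}K(a)\le K(b)\le CK(a).
\end{equation}

\begin{lemma}\label{lem:minorant}
There is a log-convex sequence $K_0$ with $0<K_0\le K$ on $\N$ and $K_0(n)/K(n)\to1$.
\end{lemma}

\begin{proof}
Let $f(x):=L(x)x^{-\alpha}$. The smooth variation theorem \cite[Theorem 1.8.2]{BGT} provides a smooth function $f_1\sim f$, with $f_1\le f$ near infinity, such that $\varphi:=\log f_1$ satisfies $x\varphi'(x)\to-\alpha$ and $x^2\varphi''(x)\to\alpha$. Choose $n_1$ so that $\varphi$ is convex and $f_1\le f$ on $[n_1,\infty)$.

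For $n_0\ge n_1$, replace $\varphi$ on $[1,n_0]$ by its tangent at $n_0$, and let $K_0$ be the exponential of the resulting convex function. Then $K_0(n)\le f_1(n)\le K(n)$ for $n\ge n_1$. For $n<n_1$ we have $K_0(n)\le f_1(n_0)e^{n_0|\varphi'(n_0)|}$, which tends to zero as $n_0\to\infty$. So $K_0\le K$ everywhere if $n_0$ is large.
\end{proof}

\subsection{The example of Remark \ref{rem:sharp}}
Let $K_*(n):=1/(n\log^2(n+1))$, $N_1:=1$ and $N_{j+1}:=2^{N_j}$. Define
\[
K(n):=c_0K_*(n)\Big(1-\frac{\sin(n/N_j)}{2j}\Big)\qquad\text{for }N_j\le n<N_{j+1},
\]
where $c_0$ is the normalization. Since $K\sim c_0K_*$, \eqref{eq:K} holds with $\alpha=1$.

Consider $\operatorname{Im}\hat K(e^{i/N_j})=\sum_nK(n)\sin(n/N_j)$. The terms $n<N_j$ contribute $O(\log^{-2}N_j)$, because $|\sin t|\le|t|$. The terms $n\ge N_{j+1}$ contribute $O(1/N_j)$. In the remaining range write $2\sin^2t=1-\cos2t$. By summation by parts, the oscillating sums are $O(N_jK_*(N_j))=O(\log^{-2}N_j)$. The sum of $K_*$ over this range is asymptotic to $1/\log N_j$. Therefore
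\[
\operatorname{Im}\hat K(e^{i/N_j})\sim-\frac{c_0}{4j\log N_j}<0\qquad(j\to\infty).
\]
On the other hand, $\operatorname{Im}\hat K>0$ just above the segment $(0,1)$, since $\hat K'>0$ there. By continuity, each convex set $\{|z|<1,\ \operatorname{Im}z>0,\ |z-1|<\epsilon\}$ contains a point $z_0$ where $\hat K(z_0)$ is real. For small $\epsilon$, $h:=\log\hat K(z_0)$ is negative and arbitrarily close to $h_c(0)=0$.

For $\beta=0$, the renewal theorem gives $\cC(k)=e^{-\tf k}Z_{0,k}-u_\infty$, where $u_\infty$ is the contact density. So, for small $|z|$,
\[
\sum_{k\ge0}\cC(k)e^{\tf k}z^k=\frac1{1-e^{-h}\hat K(z)}-\frac{u_\infty}{1-e^{\tf}z}.
\]
The right-hand side has a pole at the non-real point $z_0$. Hence $1/\xt=1/\xa\le\tf+\log|z_0|<\tf$.

\section{Technical estimates on $Z_{x,y}$}\label{app:Z}

The following bounds are standard (cf.\ \cite[Lemma A.1]{GTalea} and \cite[Appendix B]{T}). They hold uniformly for parameters within distance one of $\cB$, and so also for $\tilde Z$.

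Keeping only the path with one jump gives, for $x\le y$,
\begin{equation}\label{eq:Zlow}
Z_{x,y}\ge c\,(1+y-x)^{-\alpha-1}.
\end{equation}
For $x\le z\le y$,
\begin{equation}\label{eq:ZZ}
Z_{x,z}Z_{z,y}\le Z_{x,y}\le C\big(1+(z-x)\wedge(y-z)\big)^{\alpha+1}Z_{x,z}Z_{z,y}.
\end{equation}
For the lower bound, restrict to paths through $z$. For the upper bound, add $z$ to the paths that avoid it, and note that $K(a+b)\le C(a\wedge b)^{\alpha+1}K(a)K(b)$ by \eqref{eq:mono}. In particular, moving an endpoint by one site changes a partition function by at most a constant factor.

Finally, apply \eqref{eq:ZZ} to $j$ consecutive blocks of length $n\ge1$, and let $j\to\infty$. This gives
\begin{equation}\label{eq:finite}
e^{-\mu n}\le a_n\le Cn^{\alpha+1}e^{-\mu n},\qquad n\,\tf\le\bbE\log Z_{0,n}+C\log(1+n).
\end{equation}

\end{document}
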